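\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem*{thm1}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[A Macdonald deformation of characters of principal subspaces]{A Macdonald deformation of the character formulas of principal subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
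Quasi-particle bases of principal subspaces of generalized Verma modules yield an identity of Rogers--Ramanujan type for every finite root system. Using Macdonald polynomials, we add a second base $t$ to all these identities, so that the known ones are the case $t=0$. The deformed sum is defined for every symmetrizable Cartan matrix. We prove that it is always a product over the positive roots, with Weyl invariant integer exponents, and we determine the product explicitly in all finite and all affine types.
\end{abstract}

\maketitle

\section*{INTRODUCTION}

Principal subspaces go back to B. L. Feigin and A. V. Stoyanovsky \cite{FS}. G. Georgiev \cite{G} described them in type $A_l^{(1)}$ by quasi-particles, which turns their characters into fermionic sums. For a generalized Verma module, the Poincar\'e--Birkhoff--Witt theorem gives the same character as a product. In this way M. Butorac \cite{Bu1} proved the identity
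\begin{equation}\label{eq:B2}
\sum_{\la,\mu}
\frac{q^{\sum_k\la_k^2+\sum_k\mu_k^2-\sum_k\la_k(\mu_{2k-1}+\mu_{2k})}}
{\prod_k(q;q)_{\la_k-\la_{k+1}}(q;q)_{\mu_k-\mu_{k+1}}}\,y_1^{|\la|}y_2^{|\mu|}
=\prod_{\al\in R_+}\frac1{(qy^\al;q)_\infty}
\end{equation}
for the root system $B_2$. The partitions $\la,\mu$ are the dual-charge-types of the two colors. The types $B_l$, $C_l$ and $G_2$ followed in \cite{Bu2}, \cite{Bu3}, and Butorac and S. Ko\v zi\'c \cite{BK} treated the types $D$, $E$ and $F$.

For a symmetric Cartan matrix, the same sum appears in J. Hua's formula \cite{Hua} for Kac polynomials. For star-shaped diagrams it has a two-parameter version, due to T. Hausel, E. Letellier and F. Rodriguez-Villegas \cite{HLV}, whose integrality was proved by A. Mellit \cite{Me}. In type $A$, related sums of Macdonald polynomials were evaluated by S. O. Warnaar \cite{W}. When there are several root lengths, a second family of fermionic sums, in which the base depends on the color, occurs in \cite{FFJMM} and in the work on twisted principal subspaces \cite{BS}.

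We show that both families are limits of one two-parameter sum, which still has a product expansion. For partitions $\la,\mu$ put
\begin{align}
w_\la(q,t)&=q^{-\sum_k\la_k^2}\prod_{s\in\la}\bigl(1-q^{a(s)}t^{l(s)+1}\bigr)\bigl(1-q^{a(s)+1}t^{l(s)}\bigr),\label{eq:w}\\
S(\la,\mu;q,t)&=t^{-n(\mu)}J_\mu\bigl(q^{-\la_1},q^{-\la_2}t,q^{-\la_3}t^2,\dots;q,t\bigr).\label{eq:S}
\end{align}
Here $a(s)$ and $l(s)$ are the arm and the leg of the box $s$, $n(\mu)=\sum_k(k-1)\mu_k$, and $J_\mu$ is the integral form of the Macdonald polynomial. The function $S$ is symmetric in $\la$ and $\mu$. Let $\la^{[a]}$ denote $\la$ with every part repeated $a$ times.

Let $C=(c_{ij})_{i,j\in I}$ be an indecomposable symmetrizable generalized Cartan matrix. Let $d_i$ be the positive integers with no common factor such that $d_ic_{ij}=d_jc_{ji}$, and let $d$ be their least common multiple. Join $i\ne j$ by $\gcd(c_{ij},c_{ji})$ edges, and put $d_e=\gcd(d_i,d_j)$ for an edge $e=\{i,j\}$. Define
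\begin{equation}\label{eq:Z}
Z_C=\sum_{(\la^i)_{i\in I}}\ \prod_{i\in I}\frac{y_i^{|\la^i|}}{w_{\la^i}(q,t^{d_i})}
\prod_{e=\{i,j\}}S\Bigl((\la^i)^{[d_i/d_e]},(\la^j)^{[d_j/d_e]};q,t^{d_e}\Bigr),
\end{equation}
the sum being over all $I$-tuples of partitions.

Our argument does not use bases. An identity of A. Garsia, M. Haiman and G. Tesler \cite{GHT} lets us sum over one color, and the result is invariant under the corresponding reflection. This accounts for the real roots. For the imaginary roots we extend Mellit's integrality theorem to unequal root lengths. In affine type, integrality reduces the problem to the limits $q\to0$ and $q\to\infty$, and we compute both.

Weyl invariance is a familiar tool for one-parameter fermionic sums (cf. \cite{HKOTY}). The function $S$ is a stable form of the refined Chern--Simons $S$-matrix \cite{AS}. The parameters $(q,t^{d_i})$ also occur, with a different interaction, in \cite{KP}.

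Write $(x;q,t)_\infty=\prod_{m,n\ge0}(1-q^mt^nx)$, and put $d_\al=d_i$ for a real root $\al$ conjugate to $\al_i$. Our main result is as follows.

\begin{thm1}
If $C$ is of finite type, then
\begin{equation*}
Z_C=\prod_{\al\in R_+}\frac1{(qy^\al;q,t^{d_\al})_\infty}.
\end{equation*}
For every symmetrizable $C$,
\begin{equation*}
Z_C=\prod_{\al\in R_+^{\rm re}}\frac1{(qy^\al;q,t^{d_\al})_\infty}
\prod_{\al\in R_+^{\rm im}}\ \prod_{a,b\ge0}\frac1{(q^{1-a}t^by^\al;q,t^d)_\infty^{\,h_{\al,a,b}}},
\end{equation*}
where the $h_{\al,a,b}$ are integers which depend on $\al$ only through its Weyl group orbit, and only finitely many of them are nonzero for each $\al$. In affine type they are given explicitly by Theorem \ref{thm:aff}.
\end{thm1}

For $B_2$ the theorem reads
\begin{multline}\label{eq:B2t}
\sum_{\la,\mu}\frac{S(\la^{[2]},\mu;q,t)}{w_\la(q,t^2)\,w_\mu(q,t)}\,y_1^{|\la|}y_2^{|\mu|}\\
=\frac1{(qy_1;q,t^2)_\infty(qy_2;q,t)_\infty(qy_1y_2;q,t)_\infty(qy_1y_2^2;q,t^2)_\infty},
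\end{multline}
and at $t=0$ this becomes \eqref{eq:B2}, term by term.

Section 1 fixes notation and states the results on symmetric functions that we quote. Section 2 treats the limits of $Z_C$ and its Weyl symmetry. Integrality is proved in Section 3, and the explicit products are derived in Section 4.

\section{PRELIMINARIES}

\subsection{Root systems}
We follow \cite{K}. The simple reflections act by $s_i\al_j=\al_j-c_{ij}\al_i$, and $(\al_i,\al_j)=d_ic_{ij}$. The set of positive roots is $R_+=R_+^{\rm re}\cup R_+^{\rm im}$, and $Q_+=\sum_i\Z_{\ge0}\al_i$. For $\al=\sum_in_i\al_i$ we write $y^\al=\prod_iy_i^{n_i}$.

For an edge $e=\{i,j\}$, the numbers $d_i/d_e$ and $d_j/d_e$ are coprime. So $d_ic_{ij}=d_jc_{ji}$ implies that, for fixed $i\neq j$,
\begin{equation}\label{eq:edges}
\sum_{e=\{i,j\}}\frac{d_j}{d_e}=-c_{ij}.
\end{equation}

\subsection{Macdonald polynomials}
The conjugate of $\la$ is $\la'$. We put $\la\cdot\mu=\sum_k\la_k\mu_k$ and $b_\la(t)=\prod_{j\ge1}(t;t)_{m_j(\la)}$, where $m_j(\la)$ is the multiplicity of the part $j$.

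Square brackets denote plethystic substitution. The operation $\psi_k$ raises all variables, including $q$ and $t$, to the $k$-th power. We put $\Exp[F]=\exp\sum_{k\ge1}\psi_k(F)/k$ and denote the inverse of $\Exp$ by $\Log$. Set
\begin{equation*}
M_k=(q^{-1}-1)(1-t^k),\qquad M=M_1,\qquad\text{so that}\qquad \Exp[x/M_k]=\frac1{(qx;q,t^k)_\infty}.
\end{equation*}
For a partition $\la$ define
\begin{gather*}
B_\la=\sum_{k\ge1}\sum_{j=1}^{\la_k}q^{1-j}t^{k-1},\qquad
D_\la=-1-MB_\la=(t-1)\sum_{k\ge1}q^{-\la_k}t^{k-1},\\
\ep_\la=(-1)^{|\la|}q^{-n(\la')}t^{n(\la)},\qquad
H_\la[X]=\ep_\la t^{-n(\la)}J_\la\Bigl[\frac X{t-1};q,t\Bigr].
\end{gather*}
Then $H_\la$ is the modified Macdonald polynomial $\widetilde H_\la[X;q^{-1},t]$, and \eqref{eq:S} becomes
\begin{equation}\label{eq:SH}
S(\la,\mu)=H_\mu[D_\la]/\ep_\mu.
\end{equation}
Directly from the definitions,
\begin{equation}\label{eq:stretch}
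D_{\la^{[a]}}(q,t)=D_\la(q,t^a),\qquad
\ep_{\la^{[a]}}(q,t)=t^{\binom a2|\la|}\,\ep_\la(q,t^a)^a.
\end{equation}
The first relation is what allows different root lengths to be combined.

We use the following known results.
\begin{itemize}
\item[(M1)] $J_\mu$ is a $\Z[q,t]$-linear combination of the monomial symmetric functions indexed by partitions $\nu\le\mu$ in the dominance order. The coefficient for $\nu=\mu$ is $c_\mu(q,t)=\prod_{s\in\mu}(1-q^{a(s)}t^{l(s)+1})$ (see \cite[VI.8]{Ma}, \cite{HHL}).
\item[(M2)] The $H_\la$ form a basis of the symmetric functions over $\Q(q,t)$. They satisfy $H_\la[1-x]=\Exp[-xB_\la]$; in particular $H_\la[1]=1$ and $H_\la[-1]=\ep_\la$. Conjugating $\la$ and interchanging $q^{-1}$ with $t$ leaves $H_\la$ unchanged, as well as $D_\la$, $\ep_\la$ and $w_\la$ (see \cite{GHT}).
\item[(M3)] For every partition $\mu$,
\begin{equation}\label{eq:GHT}
\sum_\nu\frac{H_\nu[D_\mu]\,H_\nu[X]}{\ep_\nu w_\nu}=\Exp[X/M]\,H_\mu[1+X].
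\end{equation}
This is the identity $H_\mu[1+X]=\Exp[-X/M]\,\nabla^{-1}\Exp[XD_\mu/M]$ of \cite{GHT}, in the sign convention $\nabla H_\nu=\ep_\nu H_\nu$, expanded by the Cauchy formula $\Exp[XY/M]=\sum_\nu H_\nu[X]H_\nu[Y]/w_\nu$.
\item[(M4)] For every $k\ge1$, the coefficients of
\begin{equation*}
M\Log\sum_\la\frac{H_\la[X_1]\cdots H_\la[X_k]}{w_\la}\,y^{|\la|}
\end{equation*}
in the monomial basis lie in $\Z[q^{-1},t]$. This is the genus zero case of the main theorem of \cite{Me}.
\end{itemize}

\section{The deformed fermionic sum}

Define $\Phi_\al\in\Q(q,t)$ by
\begin{equation*}
\Log Z_C=\sum_{\al\in Q_+\setminus\{0\}}\Phi_\al\,y^\al,
\end{equation*}
and put $\Phi_\al=0$ for $\al\notin Q_+$. The second formula of the main theorem is a restatement of the following.

\begin{thm}\label{thm:gen}
Let $C$ be symmetrizable.
\begin{itemize}
\item[a)] If $\al\notin R_+$, then $\Phi_\al=0$.
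\item[b)] If $\al\in R_+^{\rm re}$, then $\Phi_\al=1/M_{d_\al}$.
\item[c)] The function $\al\mapsto\Phi_\al$ is Weyl group invariant on $R_+^{\rm im}$.
\item[d)] $M_d\,\Phi_\al\in\Z[q^{-1},t]$ for every $\al$.
\end{itemize}
\end{thm}

Parts a)--c) are proved in this section and part d) in Section 3.

\subsection{Interaction of different colors}
Substitute $X=zD_\la$ in \eqref{eq:GHT}. Since $\Exp[zD_\la/M]=\Exp[-z/M]\,H_\la[1-z]$, we obtain
\begin{equation}\label{eq:dual}
\Exp[z/M]\sum_\nu\frac{H_\nu[D_\la]H_\nu[D_\mu]}{\ep_\nu w_\nu}\,z^{|\nu|}=H_\la[1-z]\,H_\mu[1+zD_\la].
\end{equation}
The right side is a polynomial in $z$ of degree at most $|\la|+|\mu|$, and its coefficient of $z^{|\la|+|\mu|}$ is $\ep_\la\ep_\mu S(\la,\mu)$. The left side is symmetric in $\la$ and $\mu$. Hence $S(\la,\mu)=S(\mu,\la)$, a limiting case of the Macdonald--Koornwinder duality.

\begin{lem}\label{lem:limits}
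\leavevmode
\begin{itemize}
\item[a)] $S(\la,\mu)$ is regular at $t=0$, with value $q^{-\la\cdot\mu}$.
\item[b)] $S(\la,\mu)$ is regular at $q=\infty$, with value $t^{\la'\cdot\mu'}$.
\item[c)] $q^{\la\cdot\mu}S(\la,\mu)$ is regular at $q=0$. If the vector $\mu$ is a positive multiple of $\la$, its value there is $b_\mu(t)$.
\end{itemize}
\end{lem}

\begin{proof}
By (M1), $S(\la,\mu)$ is a Laurent polynomial in $q$ over $\Q(t)$, with the expansion
\begin{equation*}
S(\la,\mu)=\sum_\kappa j_\kappa(q,t)\,q^{-\la\cdot\kappa}\,t^{n(\kappa)-n(\mu)},\qquad j_\kappa\in\Z[q,t],\quad j_\mu=c_\mu.
\end{equation*}
Here $\kappa$ runs over the sequences of nonnegative integers with sum $|\mu|$ in which any $k$ entries add up to at most $\mu_1+\dots+\mu_k$. Put $\Delta_k=\sum_{j\le k}(\mu_j-\kappa_j)\ge0$. Then
\begin{equation*}
n(\kappa)-n(\mu)=\sum_k\Delta_k,\qquad
\la\cdot\mu-\la\cdot\kappa=\sum_k(\la_k-\la_{k+1})\Delta_k.
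\end{equation*}
The first equality and $c_\mu(q,0)=1$ give a). Part b) follows from a) by the conjugation symmetry in (M2).

The second equality gives the regularity in c). It also shows that $\kappa$ contributes at $q=0$ only if $\Delta_k=0$ at the end of every block of equal parts of $\la$. Suppose that $\mu$ has the same blocks, and that $\kappa$ agrees with $\mu$ before a given block. Then every entry of $\kappa$ in that block is at most the common value of $\mu$ there, and $\Delta_k=0$ forces equality. By induction $\kappa=\mu$, so the value is $c_\mu(0,t)=b_\mu(t)$.
\end{proof}

For a tuple $\boldsymbol\la=(\la^i)_{i\in I}$ put
\begin{equation*}
\mathcal Q(\boldsymbol\la)=\sum_i\la^i\cdot\la^i-\sum_{e=\{i,j\}}(\la^i)^{[d_i/d_e]}\cdot(\la^j)^{[d_j/d_e]}.
\end{equation*}
By \eqref{eq:w} and Lemma \ref{lem:limits}, every term of $Z_C$ is regular at $t=0$ and at $q=\infty$, and
\begin{align}
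Z_C\big|_{t=0}&=\sum_{\boldsymbol\la}\frac{q^{\mathcal Q(\boldsymbol\la)}}{\prod_{i,k}(q;q)_{\la^i_k-\la^i_{k+1}}}\prod_iy_i^{|\la^i|},\label{eq:t0}\\
Z_C\big|_{q=\infty}&=\sum_{\boldsymbol\la}\frac{\prod_{e=\{i,j\}}t^{\lcm(d_i,d_j)\,(\la^i)'\cdot(\la^j)'}}{\prod_it^{d_i\,(\la^i)'\cdot(\la^i)'}\,b_{\la^i}(t^{-d_i})}\prod_iy_i^{|\la^i|}.\label{eq:qinf}
\end{align}
In finite type, \eqref{eq:t0} is the fermionic sum of \cite{Bu1}--\cite{Bu3} and \cite{BK}. The sum \eqref{eq:qinf}, with bases $t^{-d_i}$, belongs to the second family mentioned in the Introduction. The specializations $t=0$, $q=0$ and $q=\infty$ commute with every $\psi_k$, and therefore with $\Log$.

\subsection{Summation over one color}

\begin{lem}\label{lem:one}
Let $f$ be a homogeneous symmetric function of degree $n$, with coefficients in an extension of $\Q(q,t)$. Then
\begin{equation*}
\sum_\la\frac{f[D_\la]}{w_\la}\,y^{|\la|}=\Exp[y/M]\,\pi(y)
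\end{equation*}
for a polynomial $\pi$ with $y^n\pi(y^{-1})=\pi(y)$.
\end{lem}

\begin{proof}
By linearity we may take $f=H_\mu/\ep_\mu$ with $|\mu|=n$. The symmetry of $S$ gives $f[D_\la]=H_\la[D_\mu]/\ep_\la$. Now \eqref{eq:GHT} with $X=y$ shows that $\pi(y)=H_\mu[1+y]$, and $H_\mu$ is symmetric and homogeneous of degree $n$.
\end{proof}

\begin{prop}\label{prop:weyl}
Let $i\in I$. Then $\Phi_{\al_i}=1/M_{d_i}$ and $\Phi_{k\al_i}=0$ for $k\ge2$. For $\al\in Q_+\setminus\Z\al_i$ we have $\Phi_{s_i\al}=\Phi_\al$.
\end{prop}

\begin{proof}
Fix $\la^j$ for all $j\ne i$, and put $\beta=\sum_{j\ne i}|\la^j|\al_j$. By \eqref{eq:SH} and \eqref{eq:stretch}, the factor of an edge $e=\{i,j\}$ in \eqref{eq:Z} is the value at $D_{\la^i}(q,t^{d_i})$ of a symmetric function. This function does not depend on $\la^i$ and is homogeneous of degree $|\la^j|d_j/d_e$. By \eqref{eq:edges}, the product of these functions over the edges at $i$ has degree $n=-\sum_{j\ne i}c_{ij}|\la^j|$.

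Apply Lemma \ref{lem:one} with $t^{d_i}$ in place of $t$. The sum over $\la^i$ equals $\Exp[y_i/M_{d_i}]\,y^\beta\pi(y_i)$, where $y_i^n\pi(y_i^{-1})=\pi(y_i)$. Since $s_i(\beta+k\al_i)=\beta+(n-k)\al_i$, the polynomial $y^\beta\pi(y_i)$ is invariant under $y^\al\mapsto y^{s_i\al}$. It equals $1$ when $\beta=0$.

The map $y^\al\mapsto y^{s_i\al}$ is an automorphism of $\Q(q,t)[y_i^{\pm1}][[y_j:j\ne i]]$ which commutes with all $\psi_k$. Hence $\Log Z_C-y_i/M_{d_i}$ is invariant under it and has no terms in $y_i$ alone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen} a)--c)]
A positive real root can be carried to a simple root by simple reflections which lower the height, and $R_+^{\rm im}$ is stable under the Weyl group. So b) and c) follow from Proposition \ref{prop:weyl}.

Suppose that $\Phi_\al\ne0$. The support of $\al$ is connected, because $Z_C$ factors over its components once the other variables $y_j$ are set to zero. If $(\al,\al_i)>0$ for some $i$, then either $\al=\al_i$, or $s_i\al$ has smaller height and $\Phi_{s_i\al}\ne0$. In the latter case $\al$ is a root by induction. If $(\al,\al_i)\le0$ for all $i$, then $\al$ is an imaginary root by \cite[Theorem 5.4]{K}.
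\end{proof}

\section{Proof of integrality}

\subsection{Admissible series}
Let $\mathcal O=\Z[q^{\pm1},t^{\pm1}]$. Consider a power series $F$ in variables $y_i,z_e$ with constant term $1$, whose coefficients are formal sums of symmetric functions in some alphabets. Following the terminology of \cite{Me}, we call $F$ \emph{$k$-admissible} if all coefficients of $M_k\Log F$ in the monomial basis lie in $\mathcal O$. The substitution $t\mapsto t^k$ turns a $1$-admissible series into a $k$-admissible one.

\begin{lem}\label{lem:adm}
For every $m\in\Z$, the following series are $1$-admissible:
\begin{align*}
F^{(m)}[X]&=\sum_\la\frac{\ep_\la^{\,m}}{w_\la}\Exp[-XB_\la]\,y^{|\la|},\\
G[X,Y]&=\Exp[z/M]\sum_\nu\frac{H_\nu[X-1]\,H_\nu[Y-1]}{\ep_\nu w_\nu}\,z^{|\nu|}.
\end{align*}
\end{lem}

\begin{proof}
We first show that the sum in (M4) stays $1$-admissible when its terms are multiplied by $\ep_\la^m$. For $m\ge0$, use $m$ more alphabets and specialize them to $-1$.

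As a function of $m\in\Z$, a fixed coefficient of the logarithm is a finite sum $\sum_uc_uu^m$, where $c_u\in\Q(q,t)$ and each $u$ is a unit of $\mathcal O$. It satisfies the linear recurrence with characteristic polynomial $\prod_u(x-u)\in\mathcal O[x]$, whose constant term is a unit. Running the recurrence backwards gives the claim for $m<0$.

For $G$, take $m=-1$ and the alphabets $X-1$ and $Y-1$. For $F^{(m)}$, take the alphabets $1-x_1,\dots,1-x_k$. By (M2) this gives $F^{(m)}[x_1+\dots+x_k]$, and $k$ is arbitrary.
\end{proof}

\subsection{Gluing along the Dynkin diagram}
Let $\langle\cdot,\cdot\rangle$ be the Hall scalar product in the alphabets $X_i$, $i\in I$. When all $d_i$ equal $1$, the next lemma is a form of Mellit's theorem on the composition of admissible kernels \cite{Me}. Our proof combines a graph expansion (cf. \cite{GK}, \cite{Me}) with a Koszul complex.

\begin{lem}\label{lem:glue}
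For $i\in I$, let $F_i[X]$ be a $d_i$-admissible series in $y_i$. For each edge $e$, let $G_e[X,Y]$ be a $d_e$-admissible series in $z_e$, each coefficient of which has finite degree in $X$ and $Y$. Then
\begin{equation*}
T=\Bigl\langle\prod_iF_i[X_i],\ \prod_{e=\{i,j\}}G_e[M_{d_i}X_i,M_{d_j}X_j]\Bigr\rangle
\end{equation*}
is $d$-admissible.
\end{lem}

\begin{proof}
We use complex superspaces graded by monomials in $q^{\pm1},t^{\pm1},y_i,z_e$. Characters count the odd part with a minus sign, and permutations of tensor factors obey the sign rule. A sequence $V=(V(n))_{n\ge0}$ of modules for the symmetric groups $\mathfrak S_n$ has a Frobenius character $\ch V$, and similarly for several alphabets. We recall three standard rules (cf. \cite[Chapter I]{Ma}, \cite{GK}):
\begin{itemize}
\item $\Exp$ corresponds to the symmetric algebra for the induction product;
\item the substitution $X\mapsto X\ch\Theta$ replaces $V(n)$ by $V(n)\otimes\Theta^{\otimes n}$;
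\item $\langle\ch V,\ch V'\rangle=\sum_n\ch\,(V(n)\otimes V'(n))^{\mathfrak S_n}$.
\end{itemize}

Let $P_k=\C[\xi^k,\eta]$, where $\xi$ and $\eta$ have degrees $t$ and $q$. Let $\Theta_k$ be the exterior algebra on odd generators $\theta,\theta'$ of degrees $t^k$ and $q$. Thus $\ch P_k=1/(qM_k)$ and $\ch\Theta_k=qM_k$. The Schur functions form a $\Z$-basis, so admissibility provides sequences $U_i$ and $U_e$ with
\begin{equation*}
\Log F_i[X]=\ch(U_i\otimes P_{d_i}),\qquad
\Log G_e[q^{-1}X,q^{-1}Y]=\ch(U_e\otimes P_{d_e}).
\end{equation*}
Their components are finite-dimensional in each degree in $y_i$ or $z_e$.

Consider finite bipartite graphs $\Gamma$, with multiple lines and isolated vertices allowed. Black vertices are labelled by elements $i\in I$ and white vertices by edges $e$. A line may join the labels $i$ and $e$ only if $i\in e$. Write $d_v$ for $d_i$ or $d_e$, according to the label of the vertex $v$. Write $U_v$ for the component of $U_i$ or $U_e$ indexed by the lines at $v$. Put
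\begin{equation*}
V_\Gamma=\bigotimes_v\,(U_v\otimes P_{d_v})\ \otimes\bigotimes_{\substack{\text{lines }(v,v')\\ v\text{ black}}}\Theta_{d_v}.
\end{equation*}
By the first rule, each argument of the scalar product describes the ways to distribute a set of numbered lines among unordered vertices of one color. The second rule attaches the spaces $\Theta$ to the lines, and the third forgets their numbering. So $T$ is the character of $\bigoplus_\Gamma V_\Gamma^{\Aut\Gamma}$, summed over isomorphism classes. This space is the symmetric algebra of the same sum over connected graphs. Hence
\begin{equation*}
\Log T=\sum_{\Gamma\text{ connected}}\ch V_\Gamma^{\Aut\Gamma}.
\end{equation*}

Fix a monomial in the $y_i$ and $z_e$. It bounds the number of vertices and the valences of the white ones. So only finitely many graphs contribute, and $\bigotimes_vU_v$ is finite-dimensional in this degree.

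Equip $V_\Gamma$ with the Koszul differential given on the line $(v,v')$, with $v$ black, by
\begin{equation*}
\theta\mapsto\xi_v^{d_v}-\xi_{v'}^{d_v},\qquad\theta'\mapsto\eta_v-\eta_{v'}.
\end{equation*}
It is well defined because $d_{v'}$ divides $d_v$. It is odd, preserves degrees and commutes with $\Aut\Gamma$. We may therefore compute the character on the invariant part of the homology.

The homology is a finitely generated module over the quotient of $\bigotimes_vP_{d_v}$ by the displayed differences. Since $\Gamma$ is connected, all $\eta_v$ coincide in this quotient, and so do all $\xi_v^d$. Thus the homology is finitely generated over $\C[\sum_v\xi_v^d,\sum_v\eta_v]$. Its invariant part is a submodule, hence also finitely generated. By Hilbert's theorem, its character lies in $\mathcal O/\bigl((1-q)(1-t^d)\bigr)=M_d^{-1}\mathcal O$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:gen} d)}
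Put $a_{e,i}=d_i/d_e$ and $m_i=\sum_{e\ni i}a_{e,i}$. Let $F_i$ be $F^{(-m_i)}$ with $(t,y)$ replaced by $(t^{d_i},y_i)$. Let $G_e$ be $G$ with $(t,z)$ replaced by $(t^{d_e},z_e)$. By Lemmas \ref{lem:adm} and \ref{lem:glue}, the resulting series $T$ is $d$-admissible.

We have $\langle\Exp[-XB],f[X]\rangle=f[-B]$ and $-MB_\la=1+D_\la$. Therefore
\begin{equation*}
T=\sum_{\boldsymbol\la}\ \prod_i\frac{\ep_{\la^i}^{-m_i}\,y_i^{|\la^i|}}{w_{\la^i}}\prod_{e=\{i,j\}}G_e[1+D_{\la^i},1+D_{\la^j}],
\end{equation*}
where the quantities attached to $\la^i$ have parameters $(q,t^{d_i})$.

By \eqref{eq:stretch} and \eqref{eq:dual}, the factor of $e=\{i,j\}$ is a polynomial in $z_e$ of degree at most $a_{e,i}|\la^i|+a_{e,j}|\la^j|$. Its coefficient in that degree is the factor of $e$ in \eqref{eq:Z}, multiplied by
\begin{equation*}
\prod_{k\in\{i,j\}}\ep_{\la^k}^{\,a_{e,k}}\ t^{d_e\binom{a_{e,k}}2|\la^k|}.
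\end{equation*}
Now substitute
\begin{equation*}
y_i\mapsto y_i\prod_{e\ni i}z_e^{-a_{e,i}}\,t^{-d_e\binom{a_{e,i}}2}.
\end{equation*}
Then $T$ becomes a series in the $y_i$ whose coefficients are polynomials in the $z_e^{-1}$. Setting all $z_e^{-1}=0$ gives $Z_C$. Both operations commute with $\Log$, so $M_d\Phi_\al\in\mathcal O$.

Finally, $\Phi_\al$ is regular at $t=0$ and at $q=\infty$, by \eqref{eq:t0} and \eqref{eq:qinf}. Hence $M_d\Phi_\al\in\Z[q^{-1},t]$. \qed

\section{Product formulas}

\subsection{Finite type}
In finite type all roots are real, so parts a) and b) of Theorem \ref{thm:gen} give the following identity.

\begin{thm}\label{thm:fin}
For every Cartan matrix $C$ of finite type,
\begin{equation*}
Z_C=\prod_{\al\in R_+}\ \prod_{m\ge1,\ n\ge0}\frac1{1-q^mt^{nd_\al}y^\al}.
\end{equation*}
\end{thm}

By \eqref{eq:t0}, the case $t=0$ consists of \eqref{eq:B2} and its analogues in the other types.

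\begin{rem}\label{rem:legs}
Repeated use of \eqref{eq:GHT} sums out a tail of the diagram. In this way, type $A$ reduces to the Cauchy formula, and type $C$, including \eqref{eq:B2t}, reduces to a Littlewood identity of Macdonald \cite[VI.7, Example 4]{Ma}. Simply laced star-shaped diagrams lead to the genus zero series of \cite{HLV}. For $G_2$, Theorem \ref{thm:fin} becomes
\begin{equation*}
\sum_\la\frac{H_{\la^{[3]}}[x_1+x_2]}{w_\la(q,t^3)}
=\Exp\Bigl[\frac{x_1^3+x_2^3+x_1^3x_2^3}{M_3}+\frac{x_1^2x_2+x_1x_2^2}{M_1}\Bigr].
\end{equation*}
\end{rem}

\subsection{Affine type}
Let $C$ be of type $X_N^{(r)}$, with $I=\{0,\dots,l\}$ and labels $a_i,a_i^\vee$ as in \cite{K}. The positive imaginary roots are the multiples of $\delta=\sum_ia_i\al_i$. Put $f_n=0$ if $r\nmid n$. For $r\mid n$ put
\begin{equation*}
f_n(t)=\begin{cases}
1&\text{in type }A_l^{(1)},\\
1/(1+t)&\text{in type }C_l^{(1)},\ l\ge2,\\
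1/(1-t^d)&\text{in all other types.}
\end{cases}
\end{equation*}
Also put
\begin{equation*}
g_n(t)=-1+\begin{cases}
\sum_{i\in I}1/(1-t^{d_i})&\text{if }r\mid n,\\
1/(1-t)+l/(1-t^2)&\text{if }r\nmid n,\text{ in type }A_{2l}^{(2)},\\
\#\{i:d_i=1\}/(1-t)&\text{if }r\nmid n,\text{ in all other types.}
\end{cases}
\end{equation*}

\begin{lem}\label{lem:q0}
$\Phi_{n\delta}$ is regular at $q=0$, with value $f_n(t)$.
\end{lem}

\begin{proof}
Put $\gamma^i=(\la^i)^{[d_i]}$ and $\beta_k=\sum_i\gamma^i_k\al_i/d_i$. By \eqref{eq:edges},
\begin{equation*}
\mathcal Q(\boldsymbol\la)=\frac12\sum_{k\ge1}(\beta_k,\beta_k)\ge0.
\end{equation*}
By Lemma \ref{lem:limits} c), the term of $\boldsymbol\la$ in $Z_C$ is $q^{\mathcal Q(\boldsymbol\la)}$ times a function regular at $q=0$. So $Z_C$ is regular there.

We have $\mathcal Q(\boldsymbol\la)=0$ exactly when every $\beta_k$ is proportional to $\delta$. The vector $(a_i^\vee)$ is the primitive integer vector proportional to $(d_ia_i)$. So the condition means that $\gamma^i_k=a_i^\vee\rho_k$ for a single partition $\rho$. The multiplicities of the parts of $\rho$ must be divisible by every $d_i$. The solutions are therefore
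\begin{equation*}
\la^i=a_i^\vee\,\kappa^{[d/d_i]},\qquad\kappa\text{ an arbitrary partition}.
\end{equation*}
Such a tuple has degree $|\kappa|r\delta$, because $a_0^\vee=1$ and $d/d_0=ra_0$ in every affine type. Now Lemma \ref{lem:limits} c) and \eqref{eq:w} give
\begin{equation*}
Z_C\big|_{q=0}=\prod_{j\ge1}\varphi(y^{jr\delta}),\qquad
\varphi(x)=\sum_{m\ge0}\frac{\prod_e(t^{d_e};t^{d_e})_{md/d_e}}{\prod_i(t^{d_i};t^{d_i})_{md/d_i}}\,x^m.
\end{equation*}

The coefficient of $x^m$ is $1$ in type $A_l^{(1)}$ and $(t;t^2)_m/(t^2;t^2)_m$ in type $C_l^{(1)}$. In the other types the diagram is a tree. Root it at a vertex with $d_i=d$. Then $d_e=d_j$ whenever $j$ is the end of $e$ farther from the root, so the coefficient is $1/(t^d;t^d)_m$. In all cases the $q$-binomial theorem gives $\varphi(x)=\Exp[f_r(t)\,x]$.
\end{proof}

For the limit $q\to\infty$ we unfold the diagram. Orient the edges by a total order on $I$. Let $\widetilde\Gamma$ be the quiver with vertices $(i,s)$, $s\in\Z/d_i\Z$, in which each edge $i\to j$ gives arrows $(i,s)\to(j,s)$ for $s\in\Z/\lcm(d_i,d_j)\Z$. Let $\sigma$ be the automorphism $s\mapsto s+1$. We identify the root lattice of $C$ with the $\sigma$-invariant dimension vectors. The quiver $\widetilde\Gamma$ is connected, has no oriented cycles, and has the positive null vector $\delta$. It is therefore an extended Dynkin quiver.

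\begin{lem}\label{lem:count}
We have
\begin{equation*}
\Phi_{n\delta}\big|_{q=\infty}=1+\sum_{i:\ d_i\mid n}\frac1{t^{d_i}-1}+\sum_\omega\frac1{t^{|\omega|}-1},
\end{equation*}
where $\omega$ runs over the $\sigma$-orbits of real roots of $\widetilde\Gamma$ whose elements add up to $n\delta$.
\end{lem}

\begin{proof}
We adap the counting behind Hua's formula. Let $t$ be a prime power. Consider representations $V$ of the following species: an $\F_{t^{d_i}}$-space $V_i$ for each $i$, and for each edge $i\to j$ a linear map between the extensions of $V_i$ and $V_j$ to the field with $t^{\lcm(d_i,d_j)}$ elements.

In \eqref{eq:qinf}, the denominator is the order of the centralizer of a tuple of nilpotent matrices of Jordan types $\la^i$. The numerator counts the tuples of edge maps which intertwine them. So
\begin{equation*}
Z_C\big|_{q=\infty}=\sum_V\frac{\#\{\text{nilpotent endomorphisms of }V\}}{\#\Aut V}\,y^{\dim V},
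\end{equation*}
summed over isomorphism classes.

Over $\overline\F_t$ the species becomes the quiver $\widetilde\Gamma$, and the Frobenius twist $\mathrm{Fr}$ acts on dimension vectors as $\sigma$. By Galois descent \cite{DD}, the indecomposables $V$ correspond to the $\mathrm{Fr}$-orbits $o$ of indecomposable representations of $\widetilde\Gamma$. Here $\dim V$ is the sum $\dim o$ of the dimension vectors in $o$, and the residue field of $\operatorname{End}V$ has $t^{|o|}$ elements.

The ratio in the last sum depends only on $\operatorname{End}V$ modulo its radical. So the Krull--Schmidt theorem and the case $A_1$ of Theorem \ref{thm:fin} give
\begin{equation}\label{eq:logcount}
\log Z_C\big|_{q=\infty}=\sum_o\sum_{k\ge1}\frac{y^{k\dim o}}{k\,(t^{k|o|}-1)}.
\end{equation}

We now use the classification of representations of an extended Dynkin quiver (see \cite{DR}, \cite{CB}, and \cite{DL} for the moduli space):
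\begin{itemize}
\item The dimension vectors of the indecomposables are the positive roots, and each real root carries exactly one indecomposable.
\item For each $n\ge1$, taking the regular top is a bijection from the indecomposables of dimension $n\delta$ to the simple regular representations.
\item The simple regular representations are divided into tubes, and in each tube their dimension vectors add up to $\delta$. These vectors span the kernel of the defect $\partial$, and all linear relations between them follow from the equality of these sums.
\item The tubes are the points of the moduli space of regular representations of dimension $\delta$, which is a projective line.
\end{itemize}

This projective line is defined over $\F_t$, so $\mathrm{Fr}^m$ fixes $t^m+1$ tubes. Let $N_m$ be the number of simple regular representations fixed by $\mathrm{Fr}^m$. The space $\ker\partial/\Q\delta$ is the direct sum over the tubes of their permutation modules modulo the constants. Hence the trace of $\sigma^m$ on it is $N_m-(t^m+1)$.

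The automorphism $\sigma$ fixes $\delta$ and $\partial$, and the trace of $\sigma^m$ on all dimension vectors is $\sum_{d_i\mid m}d_i$. Therefore
\begin{equation*}
N_m=t^m-1+\sum_{i:\ d_i\mid m}d_i.
\end{equation*}
With $x=y^{n\delta}$, the indecomposables of dimension $n\delta$ contribute to \eqref{eq:logcount} the sum
\begin{equation*}
\sum_{m\ge1}\frac{N_m\,x^m}{m(t^m-1)}=\log\Exp\Bigl[x+\sum_i\frac{x^{d_i}}{t^{d_i}-1}\Bigr].
\end{equation*}
An orbit $\omega$ of positive real roots with sum $\beta$ contributes $\log\Exp[y^\beta/(t^{|\omega|}-1)]$. The resulting formula for \eqref{eq:logcount} holds for infinitely many $t$, so it is an identity of rational functions. The lemma follows.
\end{proof}

\begin{lem}\label{lem:qinf}
$\Phi_{n\delta}|_{q=\infty}=-g_n(t)$.
\end{lem}

\begin{proof}
We list the orbits $\omega$ of Lemma \ref{lem:count}. When $\widetilde\Gamma$ has type $D_N^{(1)}$, we write its real roots as $\pm v_a\pm v_b+m\delta$, and its simple roots as $\delta-v_1-v_2$, $v_a-v_{a+1}$ and $v_{N-1}+v_N$.

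(1) Let $C$ be symmetric, or twisted and different from $A_{2l}^{(2)}$. Then $d_0=a_0=1$. So $\sigma$ preserves the positive roots of the finite root system obtained by deleting the vertex $(0,0)$. The sum of an orbit of real roots then has a nonzero finite part, and there are no orbits $\omega$.

(2) Let $C$ be untwisted with $d\in\{2,3\}$. Every $\omega$ has $d$ elements. Adding $\delta$ to the roots replaces $n$ by $n+d$, and changing their signs replaces $n$ by $-n$. No orbit has sum $0$, because $\sigma$ preserves positivity. So there are no orbits when $d\mid n$, and otherwise there are as many as for $n=1$. For $n=1$ they are as follows.
\begin{itemize}
\item For $B_l^{(1)}$, $\widetilde\Gamma$ has type $D_N^{(1)}$ with $N=2l$, and $\sigma v_a=\delta/2-v_{N+1-a}$. The orbits are those of $v_a+v_{N+1-a}$, $1\le a\le l$.
\item For $C_l^{(1)}$, $\widetilde\Gamma$ has type $D_N^{(1)}$ with $N=l+2$. Here $\sigma v_1=\delta-v_1$, $\sigma v_N=-v_N$, and the other $v_a$ are fixed. The two orbits are those of $v_1\pm v_N$.
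\item For $G_2^{(1)}$, $\sigma$ rotates $E_6^{(1)}$. The roots have coefficients $0$ and $1$, and their support consists of the center and $2$, $1$ and $0$ vertices of the three arms, in any order. This gives two orbits.
\item For $F_4^{(1)}$, $\sigma$ reflects $E_7^{(1)}$. The roots have coefficient $2$ at the center and $1$ on the short arm, and their coefficients weakly decrease along the arms. The three orbits have the long arms $(2,2,1\,|\,1,0,0)$, $(2,1,1\,|\,1,1,0)$ and $(2,1,0\,|\,1,1,1)$.
\end{itemize}
In each case the number of orbits is $\#\{i:d_i=d\}$.

(3) Let $C$ be of type $A_{2l}^{(2)}$, so that $(d_i)=(1,2,\dots,2,4)$. Then $\widetilde\Gamma$ has type $D_N^{(1)}$ with $N=2l+2$. We have $\sigma v_1=\delta/2+v_N$ and $\sigma v_a=\delta/2-v_{N+1-a}$ for $a\ge2$. The roots with finite part $\pm(v_a+v_{N+1-a})$, $2\le a\le l+1$, give $l$ orbits of size $2$ for each odd $n$. The roots with finite part $\pm v_1\pm v_N$ give one orbit of size $4$ for each $n\equiv2\pmod4$. All other orbit sums have a nonzero finite part.

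Inserting these lists in Lemma \ref{lem:count} gives $-g_n(t)$.
\end{proof}

We can now evaluate the sum in all affine types.

\begin{thm}\label{thm:aff}
For every Cartan matrix $C$ of affine type,
\begin{equation*}
Z_C=\prod_{\al\in R_+^{\rm re}}\frac1{(qy^\al;q,t^{d_\al})_\infty}\ \prod_{n\ge1}\Exp\Bigl[\frac{f_n(t)+q\,g_n(t)}{1-q}\,y^{n\delta}\Bigr].
\end{equation*}
\end{thm}

\begin{proof}
By Theorem \ref{thm:gen}, it remains to find $\Phi_{n\delta}$. By part d) of that theorem, $(q^{-1}-1)\Phi_{n\delta}$ is a polynomial in $q^{-1}$ over $\Q(t)$. It has degree at most one, because $\Phi_{n\delta}$ is regular at $q=0$. Hence
\begin{equation*}
(1-q)\,\Phi_{n\delta}=\Phi_{n\delta}\big|_{q=0}-q\,\Phi_{n\delta}\big|_{q=\infty},
\end{equation*}
and Lemmas \ref{lem:q0} and \ref{lem:qinf} complete the proof.
\end{proof}

\begin{rem}
In types $D_l^{(1)}$ and $E_l^{(1)}$ we get $M\Phi_{n\delta}=q^{-1}+l+t$ for all $n$. By Remark \ref{rem:legs}, this evaluates the polynomials of \cite{HLV} at all imaginary roots of the four star-shaped affine diagrams.

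In type $A_l^{(1)}$ we get $M\Phi_{n\delta}=q^{-1}+l+t-q^{-1}t$. So the integers $h_{\al,a,b}$ can be negative, and Theorem \ref{thm:gen} d) cannot be strengthened to positivity for all $C$. In indefinite type we do not obtain a closed formula for these integers. For symmetric $C$, those with $b=0$ are the coefficients of the Kac polynomials, by \eqref{eq:t0} and \cite{Hua}.
\end{rem}

\end{document}
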